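\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}_b}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
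\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Ehrhard symmetrization for arbitrary densities]{Gaussian rigidity of Ehrhard symmetrization: arbitrary densities and minimal sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCurdy and Yeh showed that, for $n\ge2$, isotropic Gaussians are the only weights in $L^1(\R^n)\cap W^{1,1}_{\loc}(\R^n)$ for which generalized Ehrhard symmetrization, in every direction, does not increase weighted perimeter. We remove the regularity hypothesis. An arbitrary non-negative weight in $L^1(\R^n)$ has this property if and only if it is an isotropic Gaussian or gives every set zero perimeter. The perimeter is defined by relaxation, and we show that it equals the distributional perimeter for Sobolev weights. For Sobolev weights we also determine exactly which directions have to be tested: a set of directions forces an isotropic Gaussian if and only if it is not contained in $L\cup L^\perp$ for any proper non-zero subspace $L$. Thus $n$ generic directions suffice, and fewer never do. This follows from a classification of the Sobolev weights for which the inequality holds in one given direction.
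\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We prove that in dimensions $n\ge2$ the perimeter inequality for Ehrhard symmetrization singles out the isotropic Gaussians among \emph{all} integrable densities whose perimeter is not identically zero. For Sobolev densities, we prove that the inequality in $n$ suitable directions already does so, and that the number $n$ cannot be lowered.

Ehrhard \cite{E} introduced his symmetrization as a Gaussian substitute for that of Steiner. It replaces each section of a set $E$ parallel to a unit vector $v$ by a half-line of the same measure, and the resulting set $S_v(E)$ has Gaussian perimeter no larger than that of $E$; see \cite[Theorem 4.3]{CFMP}. The construction makes sense for any measure $\mu=f\mathcal L^n$ with $0\le f\in L^1(\R^n)$, so one may ask for which $\mu$ and $v$ we have
\begin{equation}\label{e:PS}
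\Per_\mu(S_v(E))\le\Per_\mu(E)\qquad\text{for all measurable }E\subset\R^n.
\end{equation}

On the line this asks when half-lines are isoperimetric, a question treated by Bobkov and Houdr\'e \cite[Section 13]{BH1}. The same authors showed that if coordinate half-spaces minimize the measure of enlargements for a power $\lambda^{n}$, $n\ge2$, then $\lambda$ is Gaussian \cite{BH2}. For the densities $e^{-\langle Az,z\rangle/2}$, Yeh \cite[Theorem 1.3]{Y} proved that \eqref{e:PS} holds exactly when $v$ is an eigenvector of $A$. The strongest result we know of is due to McCurdy and Yeh \cite[Theorem 1.3]{MY}: if $n\ge2$, $f\in L^1\cap W^{1,1}_{\loc}$, and \eqref{e:PS} holds for all $v$, then $f$ is an isotropic Gaussian. Characterization problems for other inequalities have recently been studied for Talenti symmetrization \cite{BS} and for Ehrhard-type concavity of radial measures \cite{BMZ}.

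The theorem of McCurdy and Yeh has two hypotheses, the Sobolev regularity and the use of every direction. Our aim is to remove the first and to find the sharp form of the second.

\begin{definition}[The classes of measures]
Let $\sA(\R^n)$ consist of the non-zero measures $\mu=f\mathcal L^n$ with $0\le f\in L^1(\R^n)$, and let $\sW(\R^n)$ be the subclass with $f\in W^{1,1}_{\loc}(\R^n)$. We use the same letters for the classes of densities. We write $\cD(\mu)$ for the set of $v\in\Sph^{n-1}$ satisfying \eqref{e:PS}. As in \cite{MY}, $\mu$ is a {\bf PS measure} if $\cD(\mu)=\Sph^{n-1}$. It is an {\bf isotropic Gaussian} if $f(z)=Ce^{-c|z-a|^2}$ a.e.\ for some $C,c>0$ and $a\in\R^n$. It is {\bf degenerate} if $\Per_\mu(E)=0$ for every measurable $E$.
\end{definition}

Here $\Per_\mu$ is the usual perimeter of a metric measure space, obtained by relaxing $\int|\nabla u|\,d\mu$ (Definition \ref{d:per}). On $\sW(\R^n)$ it coincides with the distributional perimeter used in \cite{MY}, by Theorem \ref{t:agree}.

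\begin{theorem}[Main Theorem]\label{t:main}
Let $n\ge2$ and $\mu\in\sA(\R^n)$. Then $\mu$ is a PS measure if and only if it is an isotropic Gaussian or is degenerate.
\end{theorem}

For a degenerate measure, \eqref{e:PS} reads $0\le0$. Such measures exist (Example \ref{x:null}), so the alternative has to appear. It does not occur in $\sW(\R^n)$, by Lemma \ref{l:components}, so Theorem \ref{t:main} contains the theorem of \cite{MY}. By the Poincar\'e inequality, it also does not occur if $f$ has a positive lower bound on some ball. In particular, every PS measure with a lower semicontinuous density is an isotropic Gaussian.

Call $V\subset\Sph^{n-1}$ {\bf irreducible} if there is no linear subspace $L\neq\{0\},\R^n$ with $V\subset L\cup L^\perp$. An irreducible set spans $\R^n$, and any basis of unit vectors without an orthogonal pair is irreducible.

\begin{theorem}[Minimal sets of directions]\label{t:directions}
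Let $n\ge2$ and $V\subset\Sph^{n-1}$. The following are equivalent.
\begin{enumerate}
\item Every $\mu\in\sW(\R^n)$ with $V\subset\cD(\mu)$ is an isotropic Gaussian.
\item $V$ is irreducible.
\end{enumerate}
In particular, the smallest sets $V$ with property \textup{(1)} have exactly $n$ elements.
\end{theorem}

In the plane, for example, any two directions that are neither parallel nor perpendicular are enough. We deduce Theorem \ref{t:directions} from a complete description of what one direction implies. Let $g$ be a continuous probability density on $\R$ and $G(t)=\int_{-\infty}^tg$. Since $g$ vanishes on the intervals where $G$ is constant, there is a unique function $I_g$ on $[0,1]$ with $g=I_g\circ G$ and $I_g(0)=I_g(1)=0$. It is continuous on $(0,1)$. The relevant condition, which comes from \cite{BH1}, is
\begin{equation}\label{e:BH}
I_g(p)=I_g(1-p),\qquad I_g(p+q)\le I_g(p)+I_g(q)\qquad(p,q\ge0,\ p+q\le1).
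\end{equation}

\begin{theorem}[One direction]\label{t:one}
Let $n\ge2$, $\mu\in\sW(\R^n)$ and $v\in\Sph^{n-1}$. Then $v\in\cD(\mu)$ if and only if $f$ is a finite or countable sum
\begin{equation}\label{e:sum}
f(x+tv)=\sum_j\rho_j(x)g_j(t)\qquad\text{for a.e. }(x,t)\in v^\perp\times\R,
\end{equation}
where $\rho_j\in\sW(v^\perp)$, the sets $\{\rho_j>0\}$ are disjoint, and each $g_j\in\sW(\R)$ is a probability density satisfying \eqref{e:BH}.
\end{theorem}

The new part of Theorem \ref{t:one} is the necessity. Sufficiency adapts the familiar Gaussian argument; related inequalities for weighted rearrangement in cylinders are proved in \cite{BCFM}.

\begin{remark}
Theorems \ref{t:main} and \ref{t:directions} cannot be merged. For any $n$ directions there is a non-degenerate $\mu\in\sA(\R^n)$, not an isotropic Gaussian, that satisfies \eqref{e:PS} in all of them (Example \ref{x:skew}). We do not know whether some larger finite set of directions suffices in $\sA(\R^n)$.
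\end{remark}

Like the argument of \cite{MY}, the proof of Theorem \ref{t:main} begins by showing that half-spaces are isoperimetric and ends with a product structure in every direction. The difficulty lies in between. For a rough weight, the relaxation of $\int|\nabla u|\,d\mu$ has the form $\int N(z,\nabla u)\,d\mu$, where the seminorms $N(z,\cdot)$ are only measurable in $z$ and may be anisotropic or have a kernel. Stationarity of half-spaces is then an equation for the pair $(f,N)$, and does not by itself constrain $f$ in a usable way.

We identify $N$ in three steps. First, symmetrizing rapidly oscillating functions shows that $N(z,\cdot)$ and $N(y,\cdot)$ agree on $(z-y)^\perp$, which makes $N$ essentially continuous. Second, averaging the stationarity equations over all directions produces essentially continuous vector fields of bounded divergence. These force $N(z,\xi)=|Q(z)\xi|$ for orthogonal projections $Q(z)$. Third, an algebraic argument shows that $Q$ is constant, and it must then be the identity. Theorem \ref{t:one} needs a different idea, since half-spaces need not be isoperimetric there. We linearize the symmetrization inequality at a linear function that is constant in the direction $v$.

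Section \ref{s:prelim} collects the facts we need on perimeter, symmetrization and product measures. Section \ref{s:half} treats half-spaces, Section \ref{s:N} identifies $N$, and Section \ref{s:main} proves Theorem \ref{t:main}. Sections \ref{s:one} and \ref{s:dir} prove Theorems \ref{t:one} and \ref{t:directions} and do not depend on Sections \ref{s:half}--\ref{s:main}. Appendix \ref{a:examples} contains the examples, and Appendix \ref{a:agree} compares the two perimeters.

\section{Definitions and preliminaries}\label{s:prelim}

Throughout, $\mu=f\mathcal L^n\in\sA(\R^n)$, and $\mu|_A$ is its restriction to $A$. Sets and functions that agree $\mu$-a.e.\ are identified. For $e\ne0$, $\Pi_e$ denotes the orthogonal projection onto $e^\perp$. We write $\Lip$ for the bounded Lipschitz functions on $\R^n$. As $\mu$ is finite and absolutely continuous, every $u\in\Lip$ can be approximated in $L^1(\mu)$, together with its gradient, by functions in $C_c^\infty(\R^n)$.

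\subsection{Perimeter for an arbitrary density}
The framework of this subsection is known; see Bellettini, Bouchitt\'e and Fragal\`a \cite{BBF}, and also \cite{M,GL}. We include the short proofs.

\begin{definition}\label{d:per}
For $u\in L^1(\mu)$ let
\[
J(u)=\inf\Big\{\liminf_{k\to\infty}\int|\nabla u_k|\,d\mu:\ u_k\in\Lip,\ u_k\to u\text{ in }L^1(\mu)\Big\},
\]
and put $\Per_\mu(E)=J(\chi_E)$. Let $\cX$ be the space of $b\in L^\infty(\mu;\R^n)$ for which there is a function $\dv_\mu b\in L^\infty(\mu)$ with $\int b\cdot\nabla u\,d\mu=-\int u\dv_\mu b\,d\mu$ for all $u\in C^\infty_c(\R^n)$, and hence for all $u\in\Lip$. Let $\cX_1=\{b\in\cX:|b|\le1\}$.
\end{definition}

If $\psi\in\Lip$ and $b\in\cX$, then $\psi b\in\cX$ and $\dv_\mu(\psi b)=\psi\dv_\mu b+b\cdot\nabla\psi$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item $J$ is even, sublinear and lower semicontinuous on $L^1(\mu)$, and is unchanged by adding constants. Moreover,
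\[
\Per_\mu(E\cap F)+\Per_\mu(E\cup F)\le\Per_\mu(E)+\Per_\mu(F).
\]
\item The sets of zero perimeter form a $\sigma$-algebra $\cZ$.
\item $J(u)=\sup_{b\in\cX_1}\int u\dv_\mu b\,d\mu$.
\item \textup{(Coarea)} If $u$ is bounded, then $J(u)=\int_\R\Per_\mu(\{u>s\})\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the identity $|\nabla\min(u,w)|+|\nabla\max(u,w)|=|\nabla u|+|\nabla w|$ a.e. Part (2) follows from (1).

In (3), the inequality $\ge$ is immediate. By (1), $J$ is the supremum of the functionals $u\mapsto\int hu\,d\mu$, $h\in L^\infty(\mu)$, that lie below it. For such an $h$, the map $\nabla u\mapsto-\int hu\,d\mu$ is well defined and has norm at most $1$ on $\{\nabla u:u\in\Lip\}\subset L^1(\mu;\R^n)$. The Hahn--Banach theorem gives $b\in\cX_1$ with $\dv_\mu b=h$.

In (4), the inequality $\le$ follows from (3) and the layer-cake formula. For $u\in\Lip$, the functions $\min\{1,(u-s)_+/\eps\}$ show that
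\[
\Per_\mu(\{u>s\})\le\liminf_{\eps\downarrow0}\frac1\eps\int_{\{s<u<s+\eps\}}|\nabla u|\,d\mu,
\]
so $\int\Per_\mu(\{u>s\})\,ds\le\int|\nabla u|\,d\mu$ by Fatou's lemma. If $u_k\to u$ in $L^1(\mu)$, then along a subsequence $\chi_{\{u_k>s\}}\to\chi_{\{u>s\}}$ in $L^1(\mu)$ for a.e.\ $s$. Lower semicontinuity and Fatou's lemma now give $\ge$.
\end{proof}

Choose Borel fields $b_1,b_2,\ldots\in\cX_1$, bounded by $1$ everywhere and dense in $\cX_1$ for the $L^1(\mu)$ norm. The {\bf perimeter integrand} is
\[
N(z,\xi)=\sup_j|b_j(z)\cdot\xi|.
\]
Each $N(z,\cdot)$ is a seminorm with $N(z,\xi)\le|\xi|$. If $b\in\cX_1$, then for $\mu$-a.e.\ $z$ we have $|b(z)\cdot\xi|\le N(z,\xi)$ for all $\xi$.

\begin{lemma}\label{l:N}
Let $\psi\in\Lip$, and let $u\ge0$ be bounded with $J(u)<\infty$. Then
\[
\Big|J(\psi u)-\int u\,N(z,\nabla\psi)\,d\mu\Big|\le\|\psi\|_\infty J(u).
\]
In particular, $J(\psi)=\int N(z,\nabla\psi)\,d\mu$.
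\end{lemma}

\begin{proof}
We claim that $\sup_{b\in\cX_1}\int b\cdot Y\,d\mu=\int N(z,Y)\,d\mu$ for $Y\in L^1(\mu;\R^n)$. Only $\ge$ needs proof. Given $k$, choose measurable $\phi_1,\dots,\phi_k$ with $\sum|\phi_j|\le1$ and $\sum\phi_jb_j\cdot Y=\max_{j\le k}|b_j\cdot Y|$. After mollifying the $\phi_j$, the field $\sum\phi_jb_j$ lies in $\cX_1$. Removing the mollification and letting $k\to\infty$ proves the claim.

For $b\in\cX_1$, Lemma \ref{l:basic}(3) gives
\[
\Big|\int\psi u\dv_\mu b\,d\mu+\int u\,b\cdot\nabla\psi\,d\mu\Big|=\Big|\int u\dv_\mu(\psi b)\,d\mu\Big|\le\|\psi\|_\infty J(u).
\]
Take suprema over $b$, using the claim with $Y=-u\nabla\psi$.
\end{proof}

\begin{theorem}\label{t:agree}
Let $n\ge1$, $\mu\in\sW(\R^n)$, and let $u$ be bounded and measurable. Then
\begin{equation}\label{e:dist}
J(u)=\sup\Big\{\int u\dv(f\Phi)\,dz:\ \Phi\in C^1_c(\R^n;\R^n),\ |\Phi|\le1\Big\}.
\end{equation}
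\end{theorem}

The right side is the weighted variation of \cite{MY}. Thus Theorem \ref{t:agree} also answers, on the whole space, the question on smooth approximation raised in \cite[Remark 2.6]{MY}. Its proof is in Appendix \ref{a:agree}.

\subsection{Symmetrization of sets and functions}
Fix $v\in\Sph^{n-1}$ and write $(x,t)$ for the point $x+tv$, where $x\in v^\perp$. Let $\mu_x$ be the measure $f(x,t)\,dt$ on the line $x+\R v$. For a.e.\ $x$ it is finite and has no atoms.

\begin{definition}
The {\bf generalized Ehrhard symmetrization} of a measurable set $E$ is
\[
S_v(E)=\Big\{(x,t):\int_t^\infty f(x,s)\,ds\le\mu_x(E)\Big\}.
\]
\end{definition}

On a.e.\ line this is the largest upper half-line of measure $\mu_x(E)$, as in \cite{MY}. It is measurable by Fubini's theorem. Comparing sections, we find
\[
\mu(S_v(E)\Delta S_v(F))\le\mu(E\Delta F),\qquad S_{-v}(E^c)=S_v(E)^c .
\]
For bounded $u$, let $u^*=\inf u+\int_{\inf u}^{\sup u}\chi_{S_v(\{u>s\})}\,ds$, so that $\{u^*>s\}=S_v(\{u>s\})$. On a.e.\ line, $u^*$ is the $\mu_x$-a.e.\ unique non-decreasing function with the same $\mu_x$-distribution as $u$. Hence $u\mapsto u^*$ is a contraction in $L^1(\mu)$, and
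\begin{equation}\label{e:affine}
(\phi+\psi u)^*=\phi+\psi u^*\qquad\text{for bounded }\phi=\phi(x)\text{ and }\psi=\psi(x)\ge0.
\end{equation}
By the coarea formula,
\begin{equation}\label{e:PSfun}
J(u^*)\le J(u)\qquad\text{if }v\in\cD(\mu).
\end{equation}

\begin{lemma}\label{l:const}
If $h\in L^1(\mu)$ and $\int_{S_v(E)}h\,d\mu=\int_Eh\,d\mu$ for all measurable $E$, then $h$ is $\mu$-a.e.\ equal to a function of $x$ alone.
\end{lemma}

\begin{proof}
Let $\bar h(x)$ be the $\mu_x$-mean of $h$, let $A_\pm=\{\pm(h-\bar h)>0\}$, and put $m(x)=\min\{\mu_x(A_+),\mu_x(A_-)\}$. The sets
\[
E_\pm=\Big\{(x,t)\in A_\pm:\int_t^\infty(\chi_{A_\pm}f)(x,s)\,ds\le m(x)\Big\}
\]
both have sections of measure $m(x)$, so they have the same symmetrization. Therefore
\[
0=\int_{E_+}h\,d\mu-\int_{E_-}h\,d\mu=\int_{E_+\cup E_-}|h-\bar h|\,d\mu,
\]
and $m=0$ a.e. On a.e.\ line, $h-\bar h$ thus has one sign and mean zero, so it vanishes.
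\end{proof}

We shall also average over directions. For a hemisphere $\Sph_+$ and a measurable $\Psi\ge0$, polar coordinates in $y-z$ give
\begin{equation}\label{e:polar}
\int_{\Sph_+}\int_{v^\perp}\iint\Psi\,d\mu_x\,d\mu_x\,dx\,dv=\iint\frac{\Psi(z,y)}{|z-y|^{n-1}}\,d\mu(z)\,d\mu(y).
\end{equation}

\subsection{Measures that split in several directions}
We say that $\mu$ {\bf splits along} $v$ if $f(x+tv)=\rho(x)g(t)$ a.e.\ for some $\rho$ and $g$. The next lemma is a variant of the Darmois--Skitovich theorem (see \cite{KLR}).

\begin{lemma}\label{l:DS}
Let $n\ge2$. If $\mu\in\sA(\R^n)$ splits along every vector of an irreducible set $V$, then $\mu$ is an isotropic Gaussian.
\end{lemma}

\begin{proof}
Normalize $\mu$ to be a probability measure, let $\hat\mu$ be its characteristic function, and put $\psi=\log\hat\mu$ on a small ball about $0$. For $v\in V$ we have $\psi(x+tv)=\psi(x)+\psi(tv)$ there. Hence the distributional Hessian $H$ of $\psi$ satisfies $Hv=h_vv$, where $h_v=\partial_v^2\psi$, and $\partial_\xi h_v=0$ for $\xi\perp v$. Symmetry of $H$ gives $(v\cdot w)(h_v-h_w)=0$ for $v,w\in V$.

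Fix $v_0\in V$, put $h=h_{v_0}$, and let $L$ be the span of $\{v\in V:h_v=h\}$. Then $V\subset L\cup L^\perp$, so $L=\R^n$ and $H=h\,\Id$. Moreover, $\partial_\xi h=0$ for all $\xi$ in two distinct hyperplanes, so $h$ is constant. Since $\psi(-\xi)=\overline{\psi(\xi)}$ and $|\hat\mu|\le1$, it follows that $\hat\mu(\xi)=\exp(ia\cdot\xi-\sigma^2|\xi|^2/2)$ near $0$, with $a\in\R^n$ and $\sigma\ge0$. Thus $\mu$ has the moments of the normal law with mean $a$ and covariance $\sigma^2\Id$, and these moments determine it. Absolute continuity gives $\sigma>0$.
\end{proof}

\section{Half-spaces minimize perimeter}\label{s:half}

In this section and the next, $n\ge2$ and $\mu\in\sA(\R^n)$ is a PS measure with $\mu(\R^n)=1$. Let $I(p)=\inf\{\Per_\mu(E):\mu(E)=p\}$. Our goal here is the following statement.

\begin{lemma}\label{l:half}
Every half-space $H$ satisfies $\Per_\mu(H)=I(\mu(H))$. The function $I$ is finite and concave on $(0,1)$, and it is positive there unless $\mu$ is degenerate.
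\end{lemma}

The idea of moving mass from $E\setminus H$ into $H\setminus E$ is taken from \cite[Section 3]{MY}. The compactness theorem used there fails for general densities, and we replace it by a uniform estimate.

\begin{lemma}\label{l:gain}
For each $\delta>0$ there is $c>0$ with the following property. If $H$ is a half-space, $\mu(F)=\mu(H)$ and $\mu(F\setminus H)\ge\delta$, then $\mu(S_v(F)\setminus H)\le\mu(F\setminus H)-c$ for some $v$.
\end{lemma}

\begin{proof}
Let $H=\{z\cdot e>s\}$ and $v\cdot e>0$. Put $\alpha(x)=\mu_x(F\setminus H)$ and $\beta(x)=\mu_x(H\setminus F)$. The sections of $H$ and of $S_v(F)$ are upper half-lines, so $\mu_x(S_v(F)\setminus H)=(\alpha-\beta)_+$. Thus symmetrization lowers $\mu(F\setminus H)$ by $\int_{v^\perp}\min(\alpha,\beta)\,dx$.

Choose $R$ so that $D=B_R(0)\cap\{f\le R\}$ has $\mu(D^c)\le\delta/2$, and define $\alpha',\beta'$ in the same way with $\mu|_D$ in place of $\mu$. Both are at most $2R^2$, so $\min(\alpha,\beta)\ge\alpha'\beta'/(2R^2)$. Since $\mu(H\setminus F)=\mu(F\setminus H)\ge\delta$, formula \eqref{e:polar} gives
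\[
\int_{\{v\cdot e>0\}}\int_{v^\perp}\alpha'\beta'\,dx\,dv\ge(2R)^{1-n}(\delta/2)^2.
\]
Some $v$ achieves at least the average, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{l:half}}
Let $\mu(E)=\mu(H)$ and $\delta>0$. By Lemma \ref{l:gain}, finitely many symmetrizations turn $E$ into a set $F$ with $\mu(F\Delta H)<2\delta$, and $\Per_\mu(F)\le\Per_\mu(E)$. Lower semicontinuity gives $\Per_\mu(H)\le\Per_\mu(E)$.

Fix $p\in(0,1)$, and for each unit vector $e$ let $H_e=\{z\cdot e>s_e\}$ have measure $p$. The numbers $s_e$ are bounded and $H_e$ is unique up to $\mu$-null sets, so $e\mapsto\chi_{H_e}$ is continuous into $L^1(\mu)$. As $e$ moves along an arc from $e_0$ to $-e_0$, the number $\mu(H_e\cap H_{e_0})$ therefore takes every value between $p$ and $\max(0,2p-1)$. By Lemma \ref{l:basic}(1),
\begin{equation}\label{e:mid}
I(p-\delta)+I(p+\delta)\le2I(p)\qquad\text{for }0\le\delta\le\min(p,1-p).
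\end{equation}
By the coarea formula, almost every half-space with a given normal has finite perimeter. So $I$ is finite on a dense subset of $(0,1)$, and then on all of $(0,1)$ by \eqref{e:mid}. A non-negative midpoint concave function on an open interval is concave.

Finally, if $I$ vanishes at a point of $(0,1)$, concavity gives $I\equiv0$. Then $\cZ$ contains all half-spaces, hence all measurable sets. \qed

\section{The perimeter integrand is Euclidean}\label{s:N}

This section is devoted to the central step in the proof of Theorem \ref{t:main}.

\begin{lemma}\label{l:euclid}
If $\mu$ is not degenerate, then $N(z,\cdot)=|\cdot|$ for $\mu$-a.e.\ $z$.
\end{lemma}

We first compare the integrand at two points.

\begin{lemma}\label{l:two}
For $\mu\otimes\mu$-a.e.\ $(z,y)$,
\begin{equation}\label{e:two}
N(z,\xi)=N(y,\xi)\qquad\text{for all }\xi\perp z-y.
\end{equation}
\end{lemma}

\begin{proof}
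Fix a unit vector $v$ and $\xi\perp v$, and put $h=N(\cdot,\xi)$. The functions $\psi_k(z)=\dist(\xi\cdot z,k^{-1}\mathbb Z)$ are non-negative and constant in the direction $v$. They tend to $0$ uniformly, and $\nabla\psi_k=\pm\xi$ a.e. Let $0\le w\in\Lip$. Then $J(w^*)\le J(w)<\infty$, and Lemma \ref{l:N}, \eqref{e:affine} and \eqref{e:PSfun} give
\[
\int w^*h\,d\mu=\lim_{k\to\infty}J(\psi_kw^*)\le\lim_{k\to\infty}J(\psi_kw)=\int wh\,d\mu.
\]
By approximation in $L^1(\mu)$, we get $\int_{S_v(E)}h\,d\mu\le\int_Eh\,d\mu$ for all $E$. The same inequality for $-v$ and $E^c$ is the reverse one. By Lemma \ref{l:const}, $h$ is $\mu_x$-a.e.\ constant on a.e.\ line parallel to $v$.

Let $B$ be the Borel set of pairs $z\ne y$ such that $N(z,\Pi_{z-y}\eta)\ne N(y,\Pi_{z-y}\eta)$ for some $\eta\in\mathbb Q^n$. We have shown that the left side of \eqref{e:polar} vanishes for $\Psi=\chi_B$. Hence $B$ is $\mu\otimes\mu$-null.
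\end{proof}

Next we compute the first variation at half-spaces; for regular weights, compare \cite{R,BCM} and \cite[Section 4]{MY}. For a unit vector $\xi$, put
\[
p_\xi(s)=\mu(\{z\cdot\xi>s\}),\qquad\Sigma_\xi=\{z:0<p_\xi(z\cdot\xi)<1\}.
\]
The open set $\Sigma_\xi$ has full $\mu$-measure. Call $\xi$ {\bf regular} if $N(z,\cdot)$ is differentiable at $\xi$ for $\mu$-a.e.\ $z$. Seminorms are differentiable almost everywhere, so almost every $\xi$ is regular by Fubini's theorem. We write $I'$ for the right derivative of $I$.

\begin{lemma}\label{l:var}
If $\xi$ is regular and $w\in C_c^\infty(\Sigma_\xi)$, then
\begin{equation}\label{e:var}
\int\nabla_\xi N(z,\xi)\cdot\nabla w\,d\mu=\int I'(p_\xi(z\cdot\xi))\,w\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=x+t\xi$ with $x\perp\xi$. Choose $s_0<s_1$ with $p_\xi(s_0),p_\xi(s_1)\in(0,1)$ and $\spt w\subset\{s_0<t<s_1\}$. Let
\[
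u_\eps=\min\{s_1,\max\{s_0,t\}\}+\eps w,\qquad q_\eps(s)=\mu(\{u_\eps>s\}).
\]
For small $|\eps|$, the function $u_\eps$ takes values in $[s_0,s_1]$. Lemma \ref{l:N} and the coarea formula give
\begin{equation}\label{e:touch}
\int_{\{s_0<t<s_1\}}N(z,\xi+\eps\nabla w)\,d\mu=J(u_\eps)\ge\int_{s_0}^{s_1}I(q_\eps(s))\,ds,
\end{equation}
with equality at $\eps=0$ by Lemma \ref{l:half}. By dominated convergence, the derivative of the left side at $\eps=0$ is the left side of \eqref{e:var}.

For small $|\eps|$, the map $t\mapsto t+\eps w(x,t)$ is increasing, with inverse $t_\eps(x,s)=s-\eps w(x,s)+O(\eps^2)$. Hence, for $s_0<s<s_1$,
\[
\frac{q_\eps(s)-q_0(s)}\eps=\frac1\eps\int_{\xi^\perp}\int_{t_\eps(x,s)}^sf(x,t)\,dt\,dx.
\]
As a linear operator acting on $f$, the right side maps $L^1(\R^n)$ to $L^1(s_0,s_1)$ with norm at most $\|w\|_\infty$. For continuous $f$ it converges in $L^1(s_0,s_1)$ to $W(s)=\int(wf)(x,s)\,dx$. By density, the same is true for our $f$.

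All the values $q_\eps(s)$ lie in $[p_\xi(s_1),p_\xi(s_0)]$. So in \eqref{e:touch} we may replace $I$ by a Lipschitz function on $\R$ that agrees with it near this interval. The right side of \eqref{e:touch} is then $\int_{s_0}^{s_1} I(p_\xi+\eps W)\,ds+o(\eps)$. The concave function $I$ is differentiable off a countable set, and $W=0$ a.e.\ on each level set of $p_\xi$. By dominated convergence, the right side of \eqref{e:touch} has derivative $\int I'(p_\xi)W\,ds$ at $\eps=0$. The two derivatives must agree, which is \eqref{e:var}.
\end{proof}

\begin{lemma}\label{l:proj}
For $\mu$-a.e.\ $z$ there is an orthogonal projection $Q(z)$ such that $N(z,\xi)=|Q(z)\xi|$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $T(z)$ be the orthogonal complement of the kernel of $N(z,\cdot)$, and let $Q(z)$ be the projection onto $T(z)$. Since $N(z,\xi)=N(z,Q(z)\xi)$, we must show that $N(z,\tau)=1$ for unit vectors $\tau\in T(z)$. We do so at any point $z_0$ that is a Lebesgue density point of $\{f>0\}$ and a $\mu$-Lebesgue point of $N(\cdot,\xi)$ for all rational $\xi$, hence for all $\xi$. These points have full $\mu$-measure. Note that every non-empty open cone with vertex $z_0$ has positive $\mu$-measure.

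\smallskip\noindent{\bf Step 1}: We show that, with essential suprema taken with respect to $\mu$,
\begin{equation}\label{e:cont}
\lim_{r\to0}\ \esssup_{z\in B_r(z_0)}\ \sup_{|\xi|=1}|N(z,\xi)-N(z_0,\xi)|=0.
\end{equation}
Fix a unit vector $\xi$ and $\eps>0$. By Lemma \ref{l:two}, there is a point $y$ with $|\xi\cdot(z_0-y)|<\eps|z_0-y|$ such that \eqref{e:two} holds for $\mu$-a.e.\ $z$. For such $z$ close to $z_0$ we have $|\xi-\Pi_{z-y}\xi|<\eps$, and so $|N(z,\xi)-N(y,\xi)|\le2\eps$. Averaging over small balls gives the same bound at $z_0$. Thus $|N(z,\xi)-N(z_0,\xi)|\le4\eps$ for $\mu$-a.e.\ $z$ near $z_0$. As $N$ is $1$-Lipschitz in $\xi$, a finite net in the sphere gives \eqref{e:cont}.

\smallskip\noindent{\bf Step 2}: Let $\gamma$ be the standard Gaussian measure on $\R^n$. Define the matrix $M(z)$ by
\begin{equation}\label{e:M}
M(z)e=\int(\xi\cdot e)\,\nabla_\xi N(z,\xi)\,d\gamma(\xi)=\int N(z,\xi)\big((\xi\cdot e)\xi-e\big)\,d\gamma(\xi),
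\end{equation}
where the second equality is an integration by parts. We claim that the range of $M(z)$ is $T(z)$. It is contained in $T(z)$, because $\nabla_\xi N(z,\xi)\in T(z)$. Let $e\in T(z)$ be a unit vector and $x\perp e$. The convex function $t\mapsto N(z,x+te)$ tends to $+\infty$ as $t\to\pm\infty$. Its derivative is therefore non-decreasing and non-constant, and so has positive Gaussian covariance with $t$. Integrating in $x$ gives $e\cdot M(z)e>0$. Hence $M(z)$ is injective on $T(z)$, and the claim follows.

\smallskip\noindent{\bf Step 3}: We find a ball $U$ centered at $z_0$ such that $\zeta Me\in\cX$ for all $\zeta\in C_c^\infty(U)$ and $e\in\R^n$. The function $(\xi,z)\mapsto p_\xi(z\cdot\xi)$ is continuous and takes values in $(0,1)$ on $\Sph^{n-1}\times\{z_0\}$. So for a small ball $U$ it maps $\Sph^{n-1}\times U$ into a compact subset of $(0,1)$, on which $I'$ is bounded. Applying \eqref{e:var} to $w=\zeta u$ and using $|\nabla_\xi N|\le1$, we obtain
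\[
\Big|\int\zeta\,\nabla_\xi N(z,\xi)\cdot\nabla u\,d\mu\Big|\le C\|u\|_{L^1(\mu)}\qquad(u\in C_c^\infty(\R^n)),
\]
with $C$ independent of $u$ and of the regular vector $\xi$. By homogeneity this holds for $\gamma$-a.e.\ $\xi\in\R^n$. Integrating against $(\xi\cdot e)\,d\gamma(\xi)$ gives $|\int\zeta Me\cdot\nabla u\,d\mu|\le C|e|\|u\|_{L^1(\mu)}$. By duality, $\zeta Me\in\cX$.

\smallskip\noindent{\bf Step 4}: Let $\tau\in T(z_0)$ be a unit vector. By Step 2, $\tau=M(z_0)e$ for some $e$. Given $\eps>0$, \eqref{e:cont} and the last expression in \eqref{e:M} provide a ball $B_{2r}(z_0)\subset U$ on which $|Me-\tau|\le\eps$ holds $\mu$-a.e. Take $\zeta\in C_c^\infty(B_{2r}(z_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_r(z_0)$. Then $b=\zeta Me/(1+\eps)$ belongs to $\cX_1$, and so
\[
N(z,\tau)\ge b(z)\cdot\tau\ge\frac{1-\eps}{1+\eps}\qquad\text{for $\mu$-a.e. }z\in B_r(z_0).
\]
By \eqref{e:cont} the same bound holds at $z_0$. Letting $\eps\to0$ gives $N(z_0,\tau)=1$.
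\end{proof}

\subsection{Proof of Lemma \ref{l:euclid}}
Since $N(z,\xi)^2=\xi\cdot Q(z)\xi$, Lemma \ref{l:two} says that
\begin{equation}\label{e:Q}
\Pi_{z-y}\big(Q(z)-Q(y)\big)\Pi_{z-y}=0\qquad\text{for $\mu\otimes\mu$-a.e. }(z,y).
\end{equation}
Choose distinct points $y_1,y_2,y_3$ for which this holds for $\mu$-a.e.\ $z$, and let $\Omega$ be the complement of the lines joining them. For $z\in\Omega$ the three hyperplanes $(z-y_i)^\perp$ are distinct. A quadratic form vanishing on all of them is divisible by three non-proportional linear forms, so it is zero. Thus the linear map
\[
L_z:A\mapsto(\Pi_{z-y_i}A\,\Pi_{z-y_i})_{i=1}^3
\]
is injective on symmetric matrices. By \eqref{e:Q}, $Q$ agrees $\mu$-a.e.\ with
\[
\widetilde Q(z)=(L_z^{\mathsf T}L_z)^{-1}L_z^{\mathsf T}\big(\Pi_{z-y_i}Q(y_i)\Pi_{z-y_i}\big)_{i=1}^3,
\]
which is a rational function of $z$, smooth on $\Omega$.

A rational function that vanishes on a set of positive Lebesgue measure vanishes identically. Hence $\widetilde Q$ satisfies \eqref{e:Q} for all distinct $z,y\in\Omega$. Likewise, its trace is constant, being an integer $\mu$-a.e. Taking $y=z+sv$ with $|v|=1$ and letting $s\to0$, we find $\xi\cdot(\partial_v\widetilde Q)\xi=0$ for $\xi\perp v$. Since $\partial_v\widetilde Q$ has trace zero, also $v\cdot(\partial_v\widetilde Q)v=0$. So for a fixed unit vector $\xi$, the function $\xi\cdot\widetilde Q\xi$ has zero derivative both along $\xi^\perp$ and along $\xi$. Being rational, it is constant. Thus $Q$ is $\mu$-a.e.\ equal to a fixed projection.

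Suppose that $Q\xi=0$ for a unit vector $\xi$. By Lemma \ref{l:N}, $J$ vanishes on all truncations of $z\mapsto z\cdot\xi$. By the coarea formula, $I(p_\xi(s))=0$ for a.e.\ $s$, which contradicts Lemma \ref{l:half}. Hence $Q=\Id$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Degenerate measures are trivially PS measures. Isotropic Gaussians are PS measures by \cite[Theorem 4.3]{CFMP}, or by Lemma \ref{l:product} below.

Conversely, let $\mu$ be a non-degenerate PS measure, normalized to have mass $1$. By Lemma \ref{l:euclid}, every unit vector $\xi$ is regular and $\nabla_\xi N(z,\xi)=\xi$. In the coordinates $z=x+t\xi$, Lemma \ref{l:var} becomes the distributional equation
\[
\partial_tf=-I'(p_\xi(t))\,f\qquad\text{in }\Sigma_\xi.
\]
The coefficient $I'\circ p_\xi$ is locally bounded on the interval $\{0<p_\xi<1\}$. If $K$ is a primitive of it, then $\partial_t(e^{K(t)}f)=0$ in $\Sigma_\xi$, so $f=\rho(x)e^{-K(t)}$ a.e.\ in $\Sigma_\xi$. Outside $\Sigma_\xi$ we have $f=0$ a.e. Thus $\mu$ splits along every direction, and Lemma \ref{l:DS} shows that it is an isotropic Gaussian. \qed

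\section{One direction forces a product structure}\label{s:one}

In this section we prove Theorem \ref{t:one}. We fix $v$ and use the coordinates $(x,t)\in v^\perp\times\R$. Recall that the gradients of two Sobolev functions agree a.e.\ on the set where the functions agree. In particular, $\nabla f=0$ a.e.\ on $\{f=0\}$ if $\mu\in\sW(\R^n)$. The key step is the following lemma.

\begin{lemma}\label{l:horizontal}
Let $\mu\in\sW(\R^n)$ and $v\in\cD(\mu)$. Then $\nabla_xf(x,t)=a(x)f(x,t)$ a.e.\ for some measurable $a:v^\perp\to v^\perp$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\perp v$ and a cylinder $C=\{|x|\le R,\ |t|\le R\}$ with $\mu(C)>0$. Let $w\in\Lip$ satisfy $0\le w\le1$ and
\[
w(x,t)=\min\{1,(t+R)_+/(2R)\}\qquad\text{outside }C.
\]
Then $w^*=w$ holds $\mu$-a.e.\ outside $C$, while in $C$ the function $w^*$ is the symmetrization of $w$ with respect to $\mu|_C$.

Let $\eps>0$, let $\phi_k(x)$ be the truncation of $\xi\cdot x$ at the levels $\pm k$, and put $u=\phi_k+\eps w$. By \eqref{e:affine}, $u^*=u+\eps(w^*-w)$. Test \eqref{e:dist} for $u^*$ with $\Phi=-\zeta\xi$, where $\zeta\in C_c^\infty(\R^n)$, $0\le\zeta\le1$ and $\zeta=1$ near $C$. With \eqref{e:PSfun}, this gives
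\[
\int\zeta\,\partial_\xi u\,d\mu-\eps\int_C(w^*-w)\,\partial_\xi f\,dz\le J(u^*)\le\int|\nabla u|\,d\mu.
\]
Let $\zeta\uparrow1$ and then $k\to\infty$. We obtain
\[
-\eps\int_C(w^*-w)\,\partial_\xi f\,dz\le\int\big(|\xi+\eps\nabla w|-1-\eps\,\partial_\xi w\big)\,d\mu\le\frac{\eps^2}2\int|\nabla w|^2\,d\mu.
\]
Divide by $\eps$, let $\eps\to0$, and repeat the argument with $-\xi$. This shows that
\[
\int_C(w^*-w)h\,d\mu=0,\qquad\text{where }h=\partial_\xi f/f\in L^1(\mu|_C).
\]
The characteristic function of any measurable subset of $C$ is a limit in $L^1(\mu|_C)$ of such functions $w$. The identity passes to the limit, because symmetrization is a contraction and $0\le w,w^*\le1$. By Lemma \ref{l:const} for $\mu|_C$, the function $h$ depends only on $x$ in $C$. Finally, let $R\to\infty$ and let $\xi$ run through a basis of $v^\perp$.
\end{proof}

To integrate this equation when $f$ has zeros, we need a notion of connectedness.

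\begin{lemma}\label{l:components}
Let $d\ge1$ and $\mu\in\sW(\R^d)$. Up to a $\mu$-null set, $\R^d$ is a countable disjoint union of atoms of $(\cZ,\mu)$, which we call the {\bf components} of $\mu$. A bounded function $u$ satisfies $\nabla(uf)=u\nabla f$ in distributions if and only if it is $\mu$-a.e.\ constant on each component. In particular, $\mu$ is not degenerate.
\end{lemma}

\begin{proof}
By \eqref{e:dist}, the equation $\nabla(uf)=u\nabla f$ is equivalent to $J(u)=0$. By the coarea formula, this is equivalent to $\cZ$-measurability of $u$. It remains to rule out a set $A\in\cZ$ of positive measure containing no atom. Repeatedly halving such a set gives $\cZ$-measurable Rademacher functions $r_k$, with $|r_k|=\chi_A$ and $\|r_k-r_l\|_{L^1(\mu)}=\mu(A)$ for $k\ne l$. But the functions $r_kf$ are dominated by $f$ and bounded in $W^{1,1}$ of each ball. By Rellich's theorem a subsequence converges in $L^1(\R^d)$, a contradiction.
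\end{proof}

\begin{lemma}\label{l:add}
Let $\mu=\sum_j\mu_j$, where $\mu$ and the measures $\mu_j=f_j\mathcal L^n$ belong to $\sW(\R^n)$ and the sets $\{f_j>0\}$ are disjoint. Then $\Per_\mu=\sum_j\Per_{\mu_j}$.
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from Definition \ref{d:per}. Since $\nabla f_j=\chi_{\{f_j>0\}}\nabla f$ a.e., we have $\sum_j\nabla f_j=\nabla f$ in $L^1_{\loc}$. The inequality $\le$ then follows from \eqref{e:dist}.
\end{proof}

\begin{lemma}\label{l:product}
Let $f(x,t)=\rho(x)g(t)$, where $\rho\in\sW(v^\perp)$ and $g\in\sW(\R)$ is a probability density. Then $v\in\cD(\mu)$ if and only if $g$ satisfies \eqref{e:BH}. This is the case when $g$ is Gaussian.
\end{lemma}

\begin{proof}
For a Gaussian $g$, the function $I_g$ is symmetric and concave, so it satisfies \eqref{e:BH}. We turn to the equivalence, and write $\lambda=g\mathcal L^1$.

\smallskip\noindent{\bf Step 1}: If $A$ is a finite union of open intervals with disjoint closures, then \eqref{e:dist} and the divergence theorem give
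\begin{equation}\label{e:cyl}
\Per_\mu(v^\perp\times A)=\|\rho\|_{L^1}\sum_{t\in\partial A}g(t).
\end{equation}
Suppose that $v\in\cD(\mu)$. A lower half-line $A$ of measure $p$ gives $I_g(1-p)\le I_g(p)$, and hence equality. The union of a lower and an upper half-line, of measures $p$ and $q$ with $p+q<1$, gives $I_g(1-p-q)\le I_g(p)+I_g(1-q)$. This proves \eqref{e:BH}.

\smallskip\noindent{\bf Step 2}: Now assume \eqref{e:BH}. The $1$-periodic extension of $I_g$ is even, subadditive and lower semicontinuous. It is bounded, since $I_g(p)\le I_g(p+\frac14)+I_g(\frac14)$ for $0\le p\le\frac12$. In particular, $G$ is Lipschitz. For a finite union $A$ of bounded intervals, $\lambda(A)$ is a signed sum of values of $G$ at distinct points of $\partial A$. Hence $I_g(\lambda(A))\le\sum_{\partial A}g$.

Let $\Per_\mu(E)<\infty$ and $m(x)=\int\chi_E(x,\cdot)\,d\lambda$. Choose compactly supported Lipschitz functions $u_k$ with values in $[0,1]$ such that $\int|\nabla u_k|\,d\mu\to\Per_\mu(E)$ and $u_k(x,\cdot)\to\chi_E(x,\cdot)$ in $L^1(\lambda)$ for a.e.\ $x\in\{\rho>0\}$. Put $m_k(x)=\int u_k\,d\lambda$ and $a_k(x)=\int|\partial_tu_k|\,d\lambda$. By Minkowski's inequality and the one-dimensional coarea formula,
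\[
\sqrt{a_k^2+|\nabla m_k|^2}\le\int|\nabla u_k|\,d\lambda,\qquad a_k(x)\ge\int_0^1I_g\big(\lambda(\{u_k(x,\cdot)>s\})\big)\,ds.
\]
Almost everywhere on $\{\rho>0\}$ we have $m_k\to m$ and, by Fatou's lemma, $\liminf a_k\ge I_g(m)$.

\smallskip\noindent{\bf Step 3}: For $\delta>0$, let $\ell_\delta(p)=(1+2\delta)p-\delta$. Let $\psi_\delta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. The bounded Lipschitz functions
\[
w_{k,\delta}(x,t)=\psi_\delta\big(\ell_\delta(m_k(x))-1+G(t)\big)
\]
converge to $\chi_{S_v(E)}$ in $L^1(\mu)$ when first $k\to\infty$ and then $\delta\to0$. Substituting $p=1-G(t)$, so that $g(t)=I_g(p)$, we get
\begin{align*}
\int|\nabla w_{k,\delta}|\,d\lambda&=\int_0^1\psi_\delta'(\ell_\delta(m_k)-p)\sqrt{I_g(p)^2+(1+2\delta)^2|\nabla m_k|^2}\,dp\\
&\le(1+2\delta)\int|\nabla u_k|\,d\lambda+\int_0^1\psi_\delta'(\ell_\delta(m_k)-p)\,(I_g(p)-a_k)_+\,dp.
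\end{align*}
The last integral is at most $\sup I_g$, and its upper limit as $k\to\infty$ is at most
\[
\int_0^1\psi_\delta'(\ell_\delta(m)-p)\,(I_g(p)-I_g(m))_+\,dp.
\]
This is zero if $m\in\{0,1\}$. If $0<m<1$, it tends to zero with $\delta$, by continuity of $I_g$. Integrating against $\rho\,dx$ and using lower semicontinuity, we conclude that $\Per_\mu(S_v(E))\le\Per_\mu(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:one}}
Suppose first that $f$ has the form \eqref{e:sum}, without assuming \eqref{e:BH}, and let $\mu_j$ have density $\rho_jg_j$. Over $\{\rho_j>0\}$, the symmetrizations for $\mu$ and $\mu_j$ coincide. By Lemma \ref{l:add}, $v\in\cD(\mu)$ if and only if $v\in\cD(\mu_j)$ for all $j$; for the forward implication, apply \eqref{e:PS} to subsets of $\{\rho_j>0\}\times\R$. By Lemma \ref{l:product}, this holds exactly when every $g_j$ satisfies \eqref{e:BH}.

It remains to derive the form \eqref{e:sum} from $v\in\cD(\mu)$. Choose $\kappa:\R\to(0,1]$, constant on each $[k,k+1)$ with $k\in\mathbb Z$, so small that the integral of $\kappa(t)|\nabla f|$ over $\{|x|\le|k|\}\times[k,k+1)$ is at most $2^{-|k|}$. Then $\rho(x)=\int\kappa(t)f(x,t)\,dt$ belongs to $\sW(v^\perp)$, and $\nabla\rho=a\rho$ by Lemma \ref{l:horizontal}. Let $B_j$ be the components of $\rho\,dx$.

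For a bounded interval $O$, write $\int_Of(x,t)\,dt=q_O(x)\rho(x)$ with $q_O$ bounded. Lemma \ref{l:horizontal} gives
\[
\nabla(q_O\rho)=a\,q_O\rho=q_O\nabla\rho.
\]
By Lemma \ref{l:components}, $q_O$ is constant on each $B_j$. Letting $O$ run through the intervals with rational endpoints, we see that $f(x,\cdot)/\rho(x)$ is one and the same integrable function for a.e.\ $x\in B_j\cap\{\rho>0\}$. Write it as $c_jg_j$, with $g_j$ a probability density. Then $g_j\in\sW(\R)$, since a.e.\ section of $f$ is in $W^{1,1}_{\loc}(\R)$, and $\rho_j=c_j\chi_{B_j}\rho\in\sW(v^\perp)$ by Lemma \ref{l:components}. As $f=0$ a.e.\ over $\{\rho=0\}$, we obtain \eqref{e:sum}. \qed

\section{Proof of Theorem \ref{t:directions}}\label{s:dir}

\noindent{\bf Step 1}: Let $\mu\in\sW(\R^n)$, and let $A\subset\{f>0\}$ be a component of $\mu$. We claim that $\mu|_A$ splits along every $v\in\cD(\mu)$.

Write $f$ as in \eqref{e:sum}. Consider the countably many sets $\{\rho_j>0\}\times O$, where $O$ is a connected component of the open set $\{g_j>0\}$. They partition $\{f>0\}$ up to a null set, and they have zero perimeter by Lemma \ref{l:add} and \eqref{e:cyl}. So the atom $A$ lies in one of them. By Lemma \ref{l:components}, $\chi_Af\in W^{1,1}_{\loc}(\R^n)$. Hence, for a.e.\ $x\in\{\rho_j>0\}$, the function $\chi_A(x,\cdot)g_j$ has a continuous representative. As $g_j$ is continuous and positive on $O$, the function $\chi_A(x,\cdot)$ is a.e.\ constant on $O$. Thus $A=B\times O$ for some $B$, up to a null set, and the claim follows.

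\smallskip\noindent{\bf Step 2}: Let $V\subset\cD(\mu)$ be irreducible. By Step 1 and Lemma \ref{l:DS}, $\mu|_A$ is an isotropic Gaussian. In particular, $A^c$ is Lebesgue null, and so $\mu=\mu|_A$. This proves that (2) implies (1).

\smallskip\noindent{\bf Step 3}: Suppose that $V\subset L\cup L^\perp$ with $L\ne\{0\},\R^n$. The density
\[
f(y+y')=e^{-|y|^2-2|y'|^2}\qquad(y\in L,\ y'\in L^\perp)
\]
is not isotropic, but it splits along each $v\in V$ with a Gaussian factor $g$. By Lemma \ref{l:product}, $V\subset\cD(\mu)$. So (1) fails. \qed

\medskip
The same argument extends Yeh's description \cite{Y} of $\cD(\mu)$ for Gaussians to all Sobolev weights with one component, for example to those that are continuous and positive.

\begin{corollary}
Let $n\ge2$, and let $\mu\in\sW(\R^n)$ have a single component. There is an orthogonal decomposition $\R^n=L_0\oplus L_1\oplus\dots\oplus L_m$, with $m\ge0$, such that
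\[
\cD(\mu)=\Sph^{n-1}\cap(L_1\cup\dots\cup L_m),\qquad\mu=\mu_0\otimes\mu_1\otimes\dots\otimes\mu_m,
\]
and $\mu_i$ is an isotropic Gaussian on $L_i$ whenever $i\ge1$ and $\dim L_i\ge2$.
\end{corollary}

\begin{proof}
Assume $\mu(\R^n)=1$. Join two vectors of $\cD(\mu)$ when they are not orthogonal. Let $L_1,\dots,L_m$ be the spans of the connected classes, and let $L_0=\cD(\mu)^\perp$. Fix $i\ge1$ and a basis $v_1,\dots,v_d\in\cD(\mu)$ of $L_i$. The map $P=\Pi_{v_d}\cdots\Pi_{v_1}$ preserves $L_i$ and has norm less than $1$ there. Let $\xi\in L_i$ and $\eta\perp L_i$. By Step 1, $\mu$ splits along each $v_l$. Using this repeatedly gives $\hat\mu(\xi+\eta)=c_k(\xi)\hat\mu(P^k\xi+\eta)$, with $c_k(\xi)$ independent of $\eta$. Hence
\[
\hat\mu(\xi+\eta)\,\hat\mu(P^k\xi)=\hat\mu(\xi)\,\hat\mu(P^k\xi+\eta).
\]
Letting $k\to\infty$ gives $\hat\mu(\xi+\eta)=\hat\mu(\xi)\hat\mu(\eta)$, and the product structure follows. If $\dim L_i\ge2$, then $\mu_i$ splits along a set that is irreducible in $L_i$, so it is an isotropic Gaussian by Lemma \ref{l:DS}. By Lemma \ref{l:product}, every unit vector of $L_i$ then lies in $\cD(\mu)$. If $\dim L_i=1$, the same is true because $\cD(\mu)=-\cD(\mu)$.
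\end{proof}

\appendix

\section{Two examples with rough densities}\label{a:examples}

Fix a compact, totally disconnected set $K\subset[0,1]$ of positive Lebesgue measure.

\begin{example}\label{x:null}
The measure with density $\chi_{K^n}$ is degenerate.
\end{example}

\begin{proof}
If $E$ is relatively open and closed in $K^n$, then on $K^n$ the function $\chi_E$ agrees with a function in $\Lip$ that is locally constant near $K^n$. So $E\in\cZ$. Such sets generate the Borel subsets of $K^n$.
\end{proof}

A set of at most $n$ directions that is not a basis is covered by Step 3 of Section \ref{s:dir}. The next example deals with bases.

\begin{example}\label{x:skew}
Let $v_1,\dots,v_n$ be a basis of unit vectors, and write $z=\sum y_iv_i$ and $y=(y',y_n)$. Let $\mu$ be the measure $dy$ restricted to $K^{n-1}\times(0,1)$. Then $\mu$ is not degenerate, and $v_1,\dots,v_n\in\cD(\mu)$.
\end{example}

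\begin{proof}
{\bf Step 1}: We show that $J$ equals the variation in the last variable,
\begin{align*}
\Lambda(u)&=\int_{K^{n-1}}|Du(y',\cdot)|\big((0,1)\big)\,dy'\\
&=\lim_{h\downarrow0}\frac1h\int_0^{1-h}\|u(\cdot,s+h)-u(\cdot,s)\|_{L^1(K^{n-1})}\,ds.
\end{align*}
This functional is lower semicontinuous and equals $\int|\partial_{v_n}u|\,d\mu$ on $\Lip$, so $\Lambda\le J$.

For the converse, partition $K^{n-1}$ into finitely many compact pieces $P$ of small diameter. Averaging $u$ in $y'$ over each piece approximates $u$ and does not increase $\Lambda$. By one-dimensional smoothing and Lemma \ref{l:basic}(1), it therefore suffices to show that $J(u)\le\Lambda(u)$ for $u=\chi_P(y')\phi(y_n)$ with $\phi\in C_c^\infty(\R)$.

We have $v_n\cdot z=y_n+\ell(y')$ with $\ell$ linear. Subdivide $P$ into smaller compact pieces $P_i$, and pick $a_i\in P_i$. There is a function in $\Lip$ that equals $\phi(v_n\cdot z-\ell(a_i))$ near each $P_i\times[0,1]$ and vanishes near the rest of $\spt\mu$. As the subdivision is refined, these functions tend to $u$, and the lengths of their gradients tend to $\chi_P(y')|\phi'(y_n)|$, uniformly on $\spt\mu$. Hence $J=\Lambda$. In particular, $\{y_n>1/2\}$ has positive perimeter.

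\smallskip\noindent{\bf Step 2}: A section of $E$ parallel to $v_n$ that is neither null nor full has variation at least $1$, and its symmetrization has variation exactly $1$. So $v_n\in\cD(\mu)$. For $i<n$, the map $S_{v_i}$ acts on every slice $\{y_n=s\}$, $0<s<1$, by the same contraction of $L^1(K^{n-1})$. The second formula for $\Lambda$ gives $v_i\in\cD(\mu)$.
\end{proof}

\section{The two perimeters agree}\label{a:agree}

Here we prove Theorem \ref{t:agree} by the commutator argument of DiPerna and Lions \cite{DL}. Denote the right side of \eqref{e:dist} by $\widetilde J(u)$.

\smallskip\noindent{\bf Step 1}: Let $u_k\in\Lip$ tend to $u$ in $L^1(\mu)$. After truncating and passing to a subsequence, the convergence is bounded and holds a.e.\ on $\{f>0\}$. Since $\dv(f\Phi)$ is integrable and vanishes a.e.\ on $\{f=0\}$,
\[
\int u\dv(f\Phi)\,dz=-\lim_{k\to\infty}\int\Phi\cdot\nabla u_k\,d\mu.
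\]
It follows that $\widetilde J(u)\le J(u)$.

\smallskip\noindent{\bf Step 2}: Suppose that $\widetilde J(u)<\infty$. Then the distribution $\sigma=\nabla(uf)-u\nabla f$ is a vector measure of total mass $\widetilde J(u)$. Let $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$ be a standard mollifier, and put $u_\eps=u*\eta_\eps$. Then
\[
(f\nabla u_\eps-\sigma*\eta_\eps)(z)=\int u(z-\eps y)\,\frac{f(z)-f(z-\eps y)}\eps\,\nabla\eta(y)\,dy+\big((u\nabla f)*\eta_\eps\big)(z).
\]
For each $y$, the difference quotient converges to $y\cdot\nabla f$ in $L^1_{\loc}$, with local bounds uniform for $y\in\spt\eta$. Also $u(\cdot-\eps y)\to u$ boundedly and in $L^1_{\loc}$. So the right side converges in $L^1_{\loc}$ to
\[
u\int(y\cdot\nabla f)\,\nabla\eta(y)\,dy+u\nabla f=0.
\]
Let $\zeta_R(z)=\min\{1,(2-|z|/R)_+\}$. Since $\|\sigma*\eta_\eps\|_{L^1}\le\widetilde J(u)$, we obtain
\[
J(\zeta_Ru)\le\liminf_{\eps\to0}\int|\nabla(\zeta_Ru_\eps)|\,d\mu\le\widetilde J(u)+\frac{\|u\|_\infty\,\mu(\R^n)}R.
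\]
Letting $R\to\infty$ gives $J(u)\le\widetilde J(u)$. \qed

\end{document}
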